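# The depinning law for nonlocal bistable fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the speed of fronts of $u_t=d(K*u-u)+f(u)$ at a small distance $\mu$ from the pinning region. The kernel may be any even probability measure without atoms that satisfies one local condition at the origin. No smoothness or decay is assumed. We show that $\mu$ is asymptotic to an explicit multiple of the ground state energy of a Schrödinger operator in which the speed is the semiclassical parameter. It follows that the depinning exponent is $\frac12+\frac1D$, where $D$ is the local dimension of $K+K*K$ at $0$. We characterize the kernels in this class that obey the $3/2$ law, and we find the exponent and prefactor for singular kernels. We also prove the predicted $5/4$ law at the tip of the pinning region and locate its breakdown. This answers questions of Anderson, Faye, Scheel and Stauffer.

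## 1. Introduction

### 1.1 The problem and earlier work

Consider
$$u_t=d(K*u-u)+f(u),\qquad x\in\mathbb R,$$
where $d>0$ and $K$ is a probability measure without atoms. We identify $K$ with its density when it has one. The function $f\in C^2[0,1]$ is *bistable*: its only zeros are $0<a<1$, and $f'(0),f'(1)<0<f'(a)$. Put $g(s)=s-f(s)/d$. We call $g$ bistable too.

A *front* is a solution $u(x+d\varepsilon t)$ with $u$ nondecreasing, $u(-\infty)=0$ and $u(\infty)=1$. It satisfies
$$\varepsilon u'=K*u-g(u).\tag{1.1}$$
A front exists for every such $K$ and $g$, by Yagisita [11]. Define
$$\bar g(s)=\max_{[0,s]}g,\qquad \mu(g)=\frac12-\int_0^1\bar g(s)\,ds .$$
For regular even kernels, Bates, Fife, Ren and Wang [3] found that fronts can be pinned on an open set of parameters. In our notation, one edge of the pinning region is $\{\mu=0\}$. The other edge is obtained from the symmetry $u\mapsto1-u(-x)$.

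The best previous results on the speed near this edge are those of Anderson, Faye, Scheel and Stauffer [2], for cubic $f$.

* They proved a $3/2$ power law for the two kernels $\frac12e^{-|x|}$ and $e^{-x}1_{x>0}$. For these, (1.1) is an ODE and the theory of slow passage through a fold [9] applies.
* For $\frac12e^{-|x|}$ they derived, not fully rigorously, a $5/4$ law at the tip of the pinning region.
* They found numerically that the exponent for $\hat K=(1+\ell^2)^{-\beta/2}$ depends on $\beta$, and they had no prediction for it.

They asked for a proof for non-rational kernels, for the effect of long tails, and for a universal law based on the linearization at the critical front. They singled out the power law for singular kernels as perhaps the most challenging question.

I know of no later progress on these questions. Other depinning laws concern lattices [6], ergodic media [10], and mean-field charge density waves, where Fisher [7] also found the exponent $3/2$. Recent work on the present equation [4, 8] concerns thresholds for the Cauchy problem.

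### 1.2 Results

There are two basic types of boundary point $g_*$.

**(F) Fold.** There are $0<p<q<1$ such that $g_*'>0$ on $[0,p)\cup[q,1]$, $g_*<M:=g_*(p)=g_*(q)$ on $(p,q)$, and $g_*''(p)=-2\alpha<0$. Put $J=q-p$.

**(T) Tip.** $g_*\in C^3$, $g_*'$ is positive except for a single zero $p$, and $g_*'''(p)=6\gamma>0$. Put $q=p$.

For $f=s(1-s)(s-a)$ these are the cases $d<\frac14$ and $d=\frac14$.

Except in Theorem 4, we assume that **$K$ is even and $\mu(g_*)=0$**. Let $g_n\to g_*$ in $C^2$, with all these functions bistable and $\mu_n=\mu(g_n)>0$. Let $(u_n,\varepsilon_n)$ be any front for $g_n$. We usually drop the index $n$. Statements hold for large $n$, and the positive constants $c,C$ do not depend on $n$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $c\le A/B\le C$.

Lemma 5 shows that $0<\varepsilon\to0$ and that, after translation, $u_n$ converges to a unique *critical front* $U$. In case (F), $U$ jumps from $p$ to $q$ at $x=0$. Set $V(x)=M-g_*(U(-x))$ for $x>0$, and
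$$E(\varepsilon)=\inf\operatorname{spec}\Big(-\frac{\varepsilon^2}{\alpha}\frac{d^2}{dx^2}+V\Big)\quad\text{on }(0,\infty)\text{ with a Dirichlet condition at }0 .$$
As $x\to0$ we have $V(x)\sim g_*'(U(-x))^2/4\alpha$. So the potential is read off from the linearization at $U$.

The kernel enters through the function
$$\Phi(h)=(K+K*K)([-h,h]).$$
We use the following condition.

**(H)** There is $r_0\in(0,1]$ such that $K([x-h,x+h])\le C\Phi(h)$ for $|x|\le r_0$ and $0<h\le r_0$.

Condition (H) holds if, near $0$, $K$ has a density that is bounded or is comparable to a nonincreasing function of $|x|$. Away from $0$ the measure is then arbitrary.

**Theorem 1 (depinning law).** *Assume (F).*

*(a) We have $\Phi(c\varepsilon/\sqrt\mu)\le C\mu$. In particular $\varepsilon\le C\mu^{3/2}$.*

*(b) If (H) holds, then*
$$\mu\sim J\,E(\varepsilon)\qquad\text{and}\qquad \mu\asymp\Phi(\varepsilon/\sqrt\mu).$$

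The last relation can fail without (H); see Remark 9.

Let $\Lambda_\beta$ be the lowest Dirichlet eigenvalue of $-d^2/dx^2+x^\beta$ on $(0,\infty)$. Thus $-\Lambda_1=-2.338\ldots$ is the first zero of the Airy function.

**Corollary 2.** *Assume (F) and (H).*

*(i) If $\Phi(h)\asymp h^D$ as $h\to0$, then $\varepsilon\asymp\mu^{1/2+1/D}$.*

*(ii) We have $\varepsilon\asymp\mu^{3/2}$ if and only if $K$ has a density in $L^2(\mathbb R)$ that is bounded near $0$. If this density is continuous at $0$, then*
$$\varepsilon\sim\frac{\sqrt\alpha}{\sigma}\Big(\frac{\mu}{J\Lambda_1}\Big)^{3/2},\qquad \sigma=\int K\,dU\in(0,\infty).$$

*(iii) Let $K$ be a density that is bounded outside each neighborhood of $0$. If $K(x)\sim k|x|^{\beta-1}$ as $x\to0$, with $0<\beta<1$, then*
$$\varepsilon\sim\sqrt\alpha\,\Big(\frac{\beta}{Jk}\Big)^{1/\beta}\Big(\frac{\mu}{J\Lambda_\beta}\Big)^{\frac12+\frac1\beta}.$$
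*If instead $K(x)\sim k\log(1/|x|)$, then*
$$\varepsilon\sim\frac{\sqrt\alpha}{Jk\log(1/\mu)}\Big(\frac{\mu}{J\Lambda_1}\Big)^{3/2}.$$

The Bessel kernel $\hat K=(1+\ell^2)^{-\beta/2}$ is bounded and continuous for $\beta>1$, logarithmic at $0$ for $\beta=1$, and asymptotic to $k|x|^{\beta-1}$ for $\beta<1$. The exponent sought in [2] is therefore
$$\max\Big\{\frac32,\ \frac12+\frac1\beta\Big\},$$
with a logarithmic correction at $\beta=1$. The transition is at $\beta=1$, whereas the simulations in [2] suggested $\beta=2$.

Singularities away from the origin matter too. A kernel that behaves like $||x|-1|^{\beta-1}$ near $\pm1$, with $\beta<\frac12$, and is bounded elsewhere has $D=2\beta$. The middle-thirds Cantor measure on $[-1,1]$ has $D=\log2/\log3$. For bounded kernels, heavy tails never change the exponent.

To state the result at the tip, let $Y$ be the unique solution of $Y'=\xi-Y^3$ defined on all of $\mathbb R$, and put $I=\int Y'^2$. Existence, uniqueness and finiteness of $I$ follow from the proof.

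**Theorem 3 (the tip).** *Assume (T), that $g_n\to g_*$ in $C^3$, and that $\min g_n'=o(\sqrt{\mu_n})$. Let $K$ be a density with $K(x)\le C(1+|x|^{\beta-1})$, where $0<\beta<1$.*

*(a) If $\beta>\frac23$, and in particular if $K$ is bounded, then*
$$\varepsilon\sim\frac{\gamma^{3/4}}{\sigma}\Big(\frac\mu I\Big)^{5/4},\qquad \sigma=(K*U)'(0)\in(0,\infty).$$

*(b) Suppose also that $K(x)\ge c|x|^{\beta-1}$ near $0$. Then $\varepsilon\asymp\mu^{\frac12+\frac1{2\beta}}$ if $\beta<\frac23$, and $\varepsilon\asymp\mu^{5/4}|\log\mu|^{-3/2}$ if $\beta=\frac23$.*

The condition on $\min g_n'$ holds along any smooth one-parameter family on which $\mu$ has nonzero derivative. This includes the cubic with $d=\frac14$.

The exponent at a fold does not depend on the symmetry of $K$.

**Theorem 4 (asymmetric kernels).** *Let $0<\beta\le1$. Let $K$ be a probability density, not necessarily even, with $K\le C(1+|x|^{\beta-1})$ on $\mathbb R$ and $K\ge c|x|^{\beta-1}$ near $0$. Let $g_t$, $t\ge0$, be bistable and $C^2$ in $(s,t)$. Suppose that $g_*=g_0$ satisfies (F) with $p<a<q$, and that $m=-\partial_tg_t|_{t=0}$ satisfies $m\ge0$ and $m(p)>0$. If the front speeds satisfy $0<\varepsilon(t)\to0$ as $t\downarrow0$, then $\varepsilon(t)\asymp t^{1/2+1/\beta}$.*

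We do not identify the prefactors in Theorems 3(b) and 4. Kernels with atoms, such as lattices, are not treated.

**A check on the constants.** For the cubic, $J^2=1-a+a^2-3d$, $\alpha=J/d$ and $\mu=(1-2a-J^4)/12d$. For $K=\frac12e^{-|x|}$, one has $\sigma^2=g_*(p)^2-2\int_0^p(g_*(p)-g_*)$. With $d=0.1$, Corollary 2 gives the speed $d\varepsilon\sim0.5457\,(a_*-a)^{3/2}$, where $a_*$ is the threshold. With $d=\frac14$ and $I\approx2.6524$ (the constant $-C_0$ of [2]), Theorem 3 gives $0.3559\,(\frac12-a)^{5/4}$. Both numbers agree with the predictions in Table 1 of [2].

**Method.** Near the fold, (1.1) is a Riccati equation forced by the unknown field $w=K*u$. The difficulty is to find $w$ on the scale of the bottleneck with error $o(\mu)$. We obtain its even and odd parts from two exact identities. The first is a mollified form of the energy identity of [3]. The second is a reciprocity relation between the moving front and the critical front. In both, the contribution from outside the jump cancels to leading order, so no linearized operator has to be inverted.

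## 2. The critical front

For a front write
$$\nu=du,\qquad w=K*u,\qquad G=\bar g(u),\qquad e=w-G,\qquad b=g'(u).$$
Let $L$ bound all $|g_n'|$. Since $K$ has no atoms, $w$ is continuous.

Suppose $\varepsilon>0$. Then $u\in C^2$. As $w$ is nondecreasing and $w\ge g(u)$, we have $w\ge G$. Hence
$$0\le e\le\varepsilon u',\tag{2.1}$$
with $e=\varepsilon u'$ wherever $\bar g(u)=g(u)$. Differentiating (1.1) gives
$$\varepsilon u''+bu'=w'=K*u'.\tag{2.2}$$
Since $b\le L$, it follows that
$$u'\ge\Gamma*K*u',\qquad\Gamma(x)=\varepsilon^{-1}e^{-Lx/\varepsilon}1_{x>0}.\tag{2.3}$$
We normalize $u(0)=(p+q)/2$ in case (F). In case (T) we normalize $u(0)=p_n$, where $p_n\to p$ is a minimum point of $g_n'$.

**Lemma 5.** *Assume (F) or (T). Then $0<\varepsilon\le C\mu$. There is a unique strictly increasing $U$ with limits $0$ and $1$ such that*
$$K*U=\bar g_*(U),\qquad U(0^-)=p,\qquad U(0^+)=q.$$
*It is continuous away from $0$, and $u_n\to U$ uniformly on $\{|x|\ge\eta\}$ for each $\eta>0$.*

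*Proof.* We work with inverse functions, as in [1, 5]. The distribution function $F$ of $K$ is continuous, and $F(x)+F(-x)=1$. Put $X(s)=\inf\{x:u(x)\ge s\}$ and
$$W(s)=w(X(s))=\int_0^1F(X(s)-X(t))\,dt .$$
Then
$$\int_0^{s_1}W=\frac{s_1^2}2+\int_0^{s_1}\!\!\int_{s_1}^1F(X(s)-X(t))\,dt\,ds.\tag{2.4}$$
In particular,
$$\int w\,d\nu=\int_0^1W=\tfrac12.\tag{2.5}$$
If $\varepsilon\le0$, then $w\le\bar g(u)$ a.e., so $W\le\bar g$. This contradicts $\mu>0$. Hence $\varepsilon>0$, $W\ge\bar g$, and
$$\int e\,d\nu=\int_0^1(W-\bar g)=\mu\to0.\tag{2.6}$$

*Compactness.* By bistability and $\mu(g_*)=0$, the function $\bar g_*(s)-s$ is positive on $(0,\bar g_*(a))$, is negative on $(\bar g_*(a),1)$, and has integral zero. Thus $\int_0^{s_1}\bar g_*>s_1^2/2$ for $0<s_1<1$.

Along a subsequence, $X_n$ converges pointwise to some $X_0:(0,1)\to[-\infty,\infty]$. If $X_0$ took an infinite value, there would be $s_1\in(0,1)$ with $X_n(s)-X_n(t)\to-\infty$ for all $s<s_1<t$. Then (2.4) and (2.6) would give $\int_0^{s_1}\bar g_*=s_1^2/2$. So $X_0$ is finite, and $\nu_n$ converges weakly to a probability measure $\nu_0=dU$. Also $w_n\to w_0:=K*U$ uniformly.

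The interval $\{p/4\le u\le p/2\}$ has bounded length, and $e=\varepsilon u'$ on it. So (2.6) and Cauchy–Schwarz give $\mu\ge c\varepsilon$. Passing to the limit in (1.1), we get $w_0=g_*(U)$ a.e. Therefore
$$K*\nu_0=dw_0\le L\nu_0.\tag{2.7}$$
The support of $\nu_0$ is thus invariant under translation by $\operatorname{supp}K$. That set is symmetric and uncountable, so it generates a dense subgroup of $\mathbb R$. Hence $U$ and $w_0$ are strictly increasing, and $X_0$ is continuous and onto.

By (2.6), $w_0(X_0(s))=\bar g_*(s)$. So $X_0$ vanishes on $[p,q]$ and is strictly increasing elsewhere. This gives the stated properties of $U$.

*Uniqueness.* Let $X_1$ be the inverse of a second solution, and put $Z=X_0-X_1$. Both inverses satisfy $\int_0^1F(X_i(s)-X_i(t))\,dt=\bar g_*(s)$. Subtract these equations, multiply by $\arctan Z(s)$, integrate and symmetrize:
$$\iint[\arctan Z(s)-\arctan Z(t)]\,\big[F(X_0(s)-X_0(t))-F(X_1(s)-X_1(t))\big]\,ds\,dt=0 .$$
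The integrand is continuous and nonnegative, so the second bracket vanishes identically.

The set $S=\{y:F^{-1}(F(y))=\{y\}\}$ is symmetric and uncountable. We have shown that $Z(s)=Z(t)$ whenever $X_0(s)-X_0(t)\in S$. Since $Z=0$ on $[p,q]$, it follows that $Z(s)=0$ whenever $X_0(s)$ lies in the group generated by $S$. These $s$ are dense, so $Z\equiv0$. Hence the whole sequence converges. ∎

Put $b_0=g_*'(U)$. On each set $\{|x|\ge\eta\}$, the function $b_0$ is uniformly continuous and bounded below by a positive constant, and $b\to b_0$ uniformly.

## 3. Two tools

Let $T(t)=(1-|t|)_+$. For a finite positive measure $\rho$ define
$$\|\rho\|_h^2=h^{-1}\|\rho*1_{[0,h]}\|_{L^2}^2=\iint T\Big(\frac{x-y}h\Big)\rho(dx)\rho(dy).$$

**Lemma 6.** *For $z\in\mathbb R$ and integers $R\ge1$,*
$$(\rho_1\otimes\rho_2)\{|x\pm y-z|\le Rh\}\le(2R+1)\|\rho_1\|_h\|\rho_2\|_h .$$
*Moreover $\|\rho_1*\rho_2\|_h\le\|\rho_1\|_h\,\rho_2(\mathbb R)$ and $\|K\|_h^2\le\Phi(h)$.*

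*Proof.* Use $1_{[-R,R]}\le\sum_{|j|\le R}T(\cdot-j)$, and apply Cauchy–Schwarz in $L^2$ to each term. Reflections and translations preserve the norm. The second claim is Young's inequality. The third follows from the evenness of $K$. ∎

In particular $K*K([-Rh,Rh])\le(2R+1)\Phi(h)$. Since $K*K([-1,1])>0$, this gives
$$\Phi(h)\ge ch\qquad(0<h\le1).\tag{3.1}$$
Under (H) it also gives $\Phi(2h)\le C\Phi(h)$ for small $h$.

Now assume (F). For large $n$, $g_n$ satisfies (F) with data $p_n,q_n,M_n$ converging to $p,q,M$. Uniformly in $n$,
$$M_n-g(s)\asymp(s-p_n)^2(q_n-s)\ \text{ on }[0,q_n],\qquad g'(s)\asymp p_n-s\ \text{ on }[0,p_n],\qquad g'\asymp1\ \text{ on }[q_n,1].\tag{3.2}$$
The next lemma does not use the symmetry of $K$.

**Lemma 7.** *Let $\varepsilon>0$ and $u(0)=(p+q)/2$. For all $x\in\mathbb R$ and $h>0$:*

*(i) $w(x-h)-C\varepsilon^2/h^2\le G(x)\le w(x)$.*

*(ii) $u(-h)\le p_n+C\varepsilon/h$ and $u(h)\ge q_n-C\varepsilon/h$.*

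*(iii) The number $\Delta=w(0)-M_n$ is positive, and $w(-c\varepsilon/\sqrt\Delta)\ge M_n$. If $\Delta$ is small, then $\nu([-2\varepsilon,-\varepsilon])\ge c$.*

*Proof.* (i) By (3.2),
$$\bar g(t)-g(s)\ge c\min\{(s-p_n)^2,(t-s)^2\}\qquad(s\le t).$$
Put $t=u(x)$ and suppose that $\kappa=w(x-h)-G(x)$ is positive. On $[x-h,x]$ we have $\varepsilon u'\ge\kappa+\bar g(t)-g(u)$. Therefore
$$h\le\varepsilon\int_{\mathbb R}\frac{ds}{\kappa+c\min\{(s-p_n)^2,(t-s)^2\}}\le\frac{C\varepsilon}{\sqrt\kappa}.$$

(ii) Where $p_n\le u\le q_n$ we have $\varepsilon u'\ge M_n-g(u)$. This is at least $c(u-p_n)^2$ for $x\le0$, and at least $c(q_n-u)^2$ for $x\ge0$. Integrate these inequalities.

(iii) For $x\le0$ we have $\varepsilon u'\le\Delta+C(u-p_n)^2$. So $\Delta>0$, and $u$ needs a length at least $c\varepsilon/\sqrt\Delta$ to rise from $p_n$ to $u(0)$. On that stretch $w\ge G=M_n$. If $\Delta$ is small, the same inequality gives $u-p_n\ge c$ on $[-2\varepsilon,0]$. Hence $\varepsilon u'\ge M_n-g(u)\ge c$ there. ∎

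**Proof of Theorem 1(a).** On $\{u(0)\le u\le q_n\}$ we have $e\ge\Delta$. So (2.6) gives $\Delta\le C\mu$. By Lemma 7(iii), for $h=c\varepsilon/\sqrt\mu$,
$$w(0)-w(-h)\le C\mu.\tag{3.3}$$
We have $w'=K*u'$, and $w'\ge\Gamma*K*K*u'$ by (2.3). In these formulas restrict $u'$ to $[-2\varepsilon,-\varepsilon]$ and $\Gamma$ to $[0,\varepsilon]$. Since $h\ge4\varepsilon$, we obtain
$$w(0)-w(-h)\ge c\,(K+K*K)([-h/2,0])=\tfrac c2\,\Phi(h/2).$$
This proves the first claim. By (3.1), it implies $h\le C\mu$, which is the second. ∎

## 4. Proof of Theorem 1(b)

For a nonnegative nondecreasing function $\mathcal V$ on $(0,\infty)$, put
$$\mathcal E(\mathcal V)=\inf\Big\{\int_0^\infty\alpha^{-1}\psi'^2+\mathcal V\psi^2:\ \psi\in H_0^1(0,\infty),\ \|\psi\|_2=1\Big\}.$$
The infimum is unchanged if we require $\psi\in C_c^\infty(0,\infty)$.

**Lemma 8.** *If such functions $\mathcal V_n$ converge a.e. to a finite $\mathcal V$, then $\mathcal E(\mathcal V_n)\to\mathcal E(\mathcal V)$.*

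*Proof.* By monotonicity, $\mathcal V_n\to\mathcal V$ in $L^1(0,R)$ for each $R$. Compactly supported test functions give $\limsup\mathcal E(\mathcal V_n)\le\mathcal E(\mathcal V)$. Almost minimizers $\psi_n$ are therefore bounded in $H^1$, and so in $L^\infty$.

Take $\chi_1^2+\chi_2^2=1$ with $\chi_1$ supported in $[0,2R]$, $\chi_2$ supported in $[R,\infty)$, and $|\chi_i'|\le C/R$. The energies of $\chi_1\psi_n$ and $\chi_2\psi_n$ add up to that of $\psi_n$, with error $O(R^{-2})$. Hence for a.e. $R$,
$$\liminf\mathcal E(\mathcal V_n)\ge\min\{\mathcal E(\mathcal V),\mathcal V(R)\}-CR^{-2}.$$
Let $R\to\infty$ and use $\mathcal E(\mathcal V)\le\sup\mathcal V$. ∎

Assume (F) and (H), and put $r=r_0/2$. For $\eta>0$, let $\chi=\chi_\eta$ be smooth with $0\le\chi\le1$, equal to $0$ for $|x|\le\eta/2$ and to $1$ for $|x|\ge\eta$.

### Step 1. Bounds at all scales

On the support of $\chi$ we have $b\ge c_\eta$. Also $\varepsilon u'\le C$. So by (2.2), $y=\chi u'$ satisfies
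$$\varepsilon y'+c_\eta y\le K*\nu+C_\eta1_{[-\eta,\eta]}.$$
Thus $y$ is at most the convolution of the right side with an exponential kernel of mass $1/c_\eta$. By Lemma 6, $\|K*\nu\|_h^2\le\Phi(h)$. Also $\|1_{[-\eta,\eta]}\|_h^2\le2\eta h$. With (3.1) we get
$$\big\|\nu|_{\{|x|\ge\eta\}}\big\|_h^2\le C_\eta\Phi(h)\qquad(0<h\le1).\tag{4.1}$$

Next,
$$w(x+h)-w(x-h)=\int K([x-y-h,x-y+h])\,\nu(dy).$$
Use (H) for $|y|\le r$, and Lemma 6 with (4.1) for $|y|>r$. This gives
$$w(x+h)-w(x-h)\le C\Phi(h)\qquad(|x|\le r,\ 0<h\le r).\tag{4.2}$$
Letting $n\to\infty$ shows that (4.1) and (4.2) also hold for $\nu_0$ and $w_0$.

Finally, $\nu_0\ge J\delta_0$, so $\nu_0\ge JK/L$ by (2.7). These two bounds give
$$w_0(h)-w_0(-h)\ge c\,\Phi(h).\tag{4.3}$$

### Step 2. The bottleneck scale

Define $\lambda$ and $\theta$ by
$$\theta=\Phi(\lambda)=\varepsilon^2/\lambda^2 .$$
Then $\lambda\to0$, $\theta\to0$, and $\varepsilon/\lambda=\sqrt\theta\to0$. By (4.2) and Lemma 7(i), for $x,y\in[-r,r]$,
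$$|w(x)-w(y)|\le C\theta\big(1+|x-y|/\lambda\big),\qquad0\le e(x)\le C\theta.\tag{4.4}$$
The first bound also holds for $w_0$. Since $G(0)=M_n$ and $w_0(0)=M$, the nondecreasing functions
$$\omega_n(\xi)=\frac{w(\lambda\xi)-M_n}\theta,\qquad\omega_n^0(\xi)=\frac{w_0(\lambda\xi)-M}\theta$$
are bounded by $C(1+|\xi|)$ for $|\xi|\le r/\lambda$. Given any subsequence, pass to a further one along which they converge a.e., to $\omega$ and $\omega^0$.

Steps 3–5 prove that, for some finite $\kappa$,
$$\frac\mu{J\theta}\to\kappa\qquad\text{and}\qquad\omega=\kappa+\omega^0\ \text{ a.e.}\tag{4.5}$$

### Step 3. Splitting the front

Let $\eta<r/2$. Write $A\approx B$ if $\lim_{\eta\to0}\limsup_{n\to\infty}|A-B|/\theta=0$. Decompose
$$\nu=\nu^{\rm jump}+\nu^{\rm near}+\chi\nu,\qquad\nu_0=J\delta_0+\nu_0^{\rm near}+\chi\nu_0,$$
where $\nu^{\rm jump}$ is the restriction of $\nu$ to $\{p_n\le u\le q_n\}$. For large $n$ this set lies in $\{|x|<\eta/4\}$. So on $\{|x|\ge\eta/4\}$,
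$$w=G+\varepsilon u',\qquad dG=b\,\nu,\qquad dw_0=b_0\,\nu_0.\tag{4.6}$$
We record one estimate for each of the three parts.

**Jump.** Suppose $|\Psi(0)|\le C\theta$ and $|\Psi(x)-\Psi(0)|\le C\min\{1,\theta|x|/\lambda\}$ on $[-r/2,r/2]$. Then $\int\Psi\,d\nu^{\rm jump}\approx J\Psi(0)$. Indeed, the mass of $\nu^{\rm jump}$ tends to $J$, and Lemma 7(ii) gives $\nu^{\rm jump}\{|x|>t\}\le C\min\{1,\varepsilon/t\}$. Hence
$$\int|\Psi-\Psi(0)|\,d\nu^{\rm jump}\le\frac{C\theta}\lambda\int_0^{\lambda/\theta}\min\{1,\varepsilon/t\}\,dt\le C\theta^{3/2}\log(1/\theta).$$

**Near.** The two near parts are positive and supported in $[-\eta,\eta]$. Their mass is at most $U(\eta)-U(-\eta)-J+o(1)$. So the integral against them of any function bounded by $C\theta$ on $[-r/2,r/2]$ is $\approx0$.

**Far.** Let each of $(\rho_1,b_1)$ and $(\rho_2,b_2)$ be either $(\nu,b)$ or $(\nu_0,b_0)$. Fix $R$ and $\eta$. By Lemma 6 and (4.1),
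$$(\rho_1\otimes\rho_2)\{|x-y|\le R\lambda,\ |x|,|y|\ge\eta/4\}\le C_{R,\eta}\,\theta.\tag{4.7}$$
On this set $\chi(x)b_2(y)-\chi(y)b_1(x)\to0$ uniformly, by the remark after Lemma 5. Consequently
$$\iint_{|x-y|\le R\lambda}|\chi(x)b_2(y)-\chi(y)b_1(x)|\,\rho_1(dx)\rho_2(dy)=o(\theta).\tag{4.8}$$

### Step 4. The even part of $\omega$

Let $\phi\in C_c^\infty$ be even and nonnegative with integral $1$, and put $\phi_\lambda=\lambda^{-1}\phi(\cdot/\lambda)$. Identity (2.5) uses only that the kernel is even and has no atoms. So it applies to $\phi_\lambda*K$. Since $\int G\,d\nu=\int_0^1\bar g$, we get the exact identity
$$\mu=\int(\phi_\lambda*w-G)\,d\nu.\tag{4.9}$$

By (4.4), the integrand is $O(\theta)$ on $[-r/2,r/2]$. So the near part is $\approx0$.

On the jump part the integrand equals $\phi_\lambda*w-M_n$. This function is bounded, and its derivative is $O(\theta/\lambda)$ by (4.4). So the jump part is $\approx J\theta\int\phi\,\omega_n$.

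For the far part, put $\tilde\phi(t)=\int_{-\infty}^t\phi-1_{t>0}$. This function is bounded, compactly supported and odd. By (4.6), the far part equals
$$\frac\varepsilon\lambda\iint\phi\Big(\frac{x-y}\lambda\Big)\chi(x)\,\nu(dx)\nu(dy)+\iint\tilde\phi\Big(\frac{x-y}\lambda\Big)\chi(x)b(y)\,\nu(dx)\nu(dy).$$
The first term is $O_\eta(\theta^{3/2})$ by (4.7). In the second, oddness lets us replace $\chi(x)b(y)$ by $\frac12[\chi(x)b(y)-\chi(y)b(x)]$. So it is $o(\theta)$ by (4.8).

Thus $\mu/(J\theta)\to\int\phi\,\omega$. The left side does not depend on $\phi$. Calling the limit $\kappa$, we conclude that $\omega-\kappa$ is odd.

The same argument applies to the identity $0=\int(\phi_\lambda*w_0-w_0)\,d\nu_0$. It shows that $\omega^0$ is odd.

### Step 5. The odd part of $\omega$

Since $dw=K*\nu$, $dw_0=K*\nu_0$ and $K$ is even,
$$\iint\phi\Big(\frac{x-y}\lambda\Big)dw(x)\,\nu_0(dy)=\iint\phi\Big(\frac{x-y}\lambda\Big)dw_0(y)\,\nu(dx).\tag{4.10}$$
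By (4.4), on $[-r/2,r/2]$ both inner integrals are $O(\theta)$ and have derivatives $O(\theta/\lambda)$. Split $\nu_0$ on the left and $\nu$ on the right as in Step 3, and use (4.6). This gives
$$J\theta\int\phi\,d\omega_n+\iint\phi\Big(\frac{x-y}\lambda\Big)\chi(y)\big[b(x)\nu(dx)+\varepsilon u''(x)\,dx\big]\nu_0(dy)$$
$$\approx J\theta\int\phi\,d\omega_n^0+\iint\phi\Big(\frac{x-y}\lambda\Big)\chi(x)b_0(y)\,\nu(dx)\nu_0(dy).$$
After an integration by parts, the term with $\varepsilon u''$ is $O_\eta(\theta^{3/2})$ by (4.7). The two remaining double integrals differ by $o(\theta)$, by (4.8).

Hence $\int\phi\,d\omega=\int\phi\,d\omega^0$ for every $\phi$ as in Step 4. Both measures are even, so they coincide. Then $\omega-\kappa-\omega^0$ is constant and odd, so it vanishes. This proves (4.5).

### Step 6. From Riccati to Schrödinger

For $\xi>0$ put
$$v_n(\xi)=\frac{u(-\lambda\xi)-p_n}{\sqrt\theta},\qquad\mathcal V_n(\xi)=\frac{V(\lambda\xi)}\theta=-\omega_n^0(-\xi),\qquad\mathcal V(\xi)=-\omega^0(-\xi).$$
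By scaling, $E(\varepsilon)=\theta\,\mathcal E(\mathcal V_n)$. So $E(\varepsilon)/\theta\to\mathcal E(\mathcal V)$ by Lemma 8. We show that $\mathcal E(\mathcal V)=\kappa$.

Equation (1.1) reads
$$-v_n'=\omega_n(-\xi)+\theta^{-1}\big(M_n-g(p_n+\sqrt\theta\,v_n)\big).$$
For $\xi\le r/\lambda$ we have
$$-C\sqrt{1+\xi}\le v_n\le C/\xi .$$
The upper bound is Lemma 7(ii). The lower bound follows from (3.2) and $M_n-G(-\lambda\xi)\le C\theta(1+\xi)$. So a subsequence converges locally uniformly to a locally Lipschitz function $v$. By (4.5),
$$-v'=\kappa-\mathcal V+\alpha v^2.\tag{4.11}$$

On $[0,1]$ we have $|v_n'|\le C(1+v_n^2)$, and $v_n(0)\to\infty$. Hence $\arctan v\ge\pi/2-C\xi$, so $v\ge c/\xi$ near $0$. By (4.11), $(1/v)'=\alpha+O(\xi^2)$. Therefore $\alpha v=1/\xi+O(\xi)$ as $\xi\to0$.

For $\psi\in C_c^\infty(0,\infty)$, (4.11) and integration by parts give
$$\int_0^\infty\alpha^{-1}\psi'^2+(\mathcal V-\kappa)\psi^2=\alpha^{-1}\int_0^\infty(\psi'-\alpha v\psi)^2.\tag{4.12}$$
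Thus $\mathcal E(\mathcal V)\ge\kappa$.

For $t>0$ take $\psi=\exp(-t\xi+\alpha\int_1^\xi v)$. Near $0$, $\psi\asymp\xi$ and $\psi'$ is bounded. At infinity, $\psi$ and $\psi'$ decay exponentially by the bounds on $v$. So $\psi\in H_0^1$, and (4.12) still holds. Its right side is $\alpha^{-1}t^2\|\psi\|_2^2$. Letting $t\to0$ gives $\mathcal E(\mathcal V)=\kappa$.

Since $\omega^0$ is odd, (4.3) gives $\mathcal V\ge c$ on $(1,\infty)$. With Poincaré's inequality on $(0,1)$, this shows $\kappa>0$.

So every subsequence has a further one along which $\mu/(J\theta)$ and $E(\varepsilon)/\theta$ have the same limit in $(0,\infty)$. Hence $\mu\sim JE(\varepsilon)$ and $\mu\asymp\theta$. It follows that $\varepsilon/\sqrt\mu\asymp\lambda$. The doubling property of $\Phi$ then gives $\mu\asymp\Phi(\varepsilon/\sqrt\mu)$. ∎

### Proof of Corollary 2

Part (i) is immediate from Theorem 1(b).

If $K\in L^2$ is bounded near $0$, then $\Phi(h)\asymp h$, so $\varepsilon\asymp\mu^{3/2}$. Conversely, suppose $\varepsilon\asymp\mu^{3/2}$. Then $\Phi(h_n)\le Ch_n$ along $h_n=\varepsilon/\sqrt\mu\to0$. The functions $K*h_n^{-1}1_{[0,h_n]}$ are then bounded in $L^2$ by Lemma 6, and uniformly bounded near $0$ by (H). Their weak limit $K$ has the same properties.

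For the constants we use
$$V(h)=w_0(0)-w_0(-h)=\int K([y,y+h])\,\nu_0(dy).$$
In (ii), $h^{-1}K([y,y+h])\to K(y)$ at $y=0$, almost everywhere, and in $L^2$. The convergence is bounded near $0$. The measure $\nu_0-J\delta_0$ has density $w_0'/b_0$, which is in $L^2$ away from $0$. Hence $V(h)\sim\sigma h$, and $\sigma>0$ because $\nu_0\ge JK/L$.

In (iii), the ratio $K([y,y+h])/K([0,h])$ is bounded and tends to $0$ for each $y\ne0$. Hence $V(h)\sim JK([0,h])$. This is asymptotic to $Jkh^\beta/\beta$ in the first case and to $Jkh\log(1/h)$ in the second.

In all cases $V(h\xi)/V(h)\to\xi^\beta$ as $h\to0$, with $\beta=1$ in (ii) and in the logarithmic case. Define $h$ by $\varepsilon^2=\alpha h^2V(h)$. Scaling and Lemma 8 give $E(\varepsilon)\sim\Lambda_\beta V(h)$. So $V(h)\sim\mu/(J\Lambda_\beta)$. Solving for $h$ and substituting in $\varepsilon=h\sqrt{\alpha V(h)}$ gives the formulas. ∎

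**Remark 9 (a condition like (H) is needed).** For each $j\ge10$ choose an interval of length $j^24^{-j}$ in $I_j=[-2^{-j},-2^{-j-1}]$. Let $K$ be the density proportional to $2^j/j^2$ on this interval and its reflection, and zero elsewhere. Then $K\in L^2$ and $\Phi(h)\asymp h$. We claim that nevertheless $\varepsilon=o(\mu^{3/2})$.

The function $w_0$ is $\frac12$-Hölder, so $b_0\le C|x|^{1/4}$ for $x<0$. Fix $j$ and integrate (2.2) near $I_j$, keeping only the source $K*\nu^{\rm jump}$. This gives $u'\ge c\,2^{j/4}\rho_n*K$ on $I_j$, where the $\rho_n$ are probability measures tending to $\delta_0$. With $h$ as in (3.3),
$$\liminf\frac{C\mu}h\ge\liminf\int_{I_j}\frac{K([y,y+h])}h\,u'(y)\,dy\ge c\,2^{j/4}\int_{I_j}K^2\ge c\,2^{j/4}j^{-2}.$$
Since $j$ is arbitrary, $h=o(\mu)$, which is the claim.

## 5. Proof of Theorem 3

Put $\tau=\min g'=g'(p_n)$ and $v=u-p_n$, so that $v(0)=0$. Uniformly in $n$, $g'(s)-\tau\asymp(s-p_n)^2$. For $s\le t$ let $Q=(t-p_n)^3-(s-p_n)^3$, so that $Q\ge(t-s)^3/4$. Then
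$$cQ-C|\tau|^{3/2}\le g(t)-g(s)\le CQ+C|\tau|^{3/2}.\tag{5.1}$$
The function $\bar g-g$ is $O(|\tau|^{3/2})$ and is supported on an interval of length $O(|\tau|^{1/2})$. By (2.5),
$$\varepsilon\int u'^2=\frac12-\int_0^1g=\mu+O(\tau^2)\sim\mu.\tag{5.2}$$

Let $\delta(h)=(\varepsilon/h+|\tau|)^{1/2}$. The analogue of Lemma 7(i) is
$$w(x-h)-C\delta(h)^3\le g(u(x))\le w(x).\tag{5.3}$$
To see this, suppose that $\kappa=w(x-h)-g(u(x))-C|\tau|^{3/2}$ is positive. By (5.1), $\varepsilon u'\ge\kappa+c(u(x)-u)^3$ on $[x-h,x]$. Hence $h\le C\varepsilon\kappa^{-2/3}$.

### Step 1. The shape of the front

Define
$$B(h)=\int\max\{|y|,h\}^{\beta-1}\nu(dy)=(1-\beta)\int_h^\infty\big(v(t)-v(-t)\big)\,t^{\beta-2}\,dt.\tag{5.4}$$
The function $hB(h)$ is increasing. Fix a small $r>0$. By Lemma 5, $\nu([-r,r])\ge c$ and $B(r)\asymp1$. The upper bound on $K$ gives
$$w(2h)-w(-2h)\le ChB(h)\qquad(h\le r).\tag{5.5}$$
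Since $K$ is an even density, $K*K\ge c$ near $0$. So (2.3) gives $w'\ge c$ on $[-r,r]$. In case (b), the lower bound on $K$ gives more:
$$w'\ge cB(h)\quad\text{on }[-h,h].\tag{5.6}$$

Let $N\ge1$ be a large constant, and define $\lambda$ by $\lambda B(\lambda)=N\delta(\lambda)^3$. Then $\lambda\to0$, and $\delta(h)^3\le hB(h)/N$ for $h\ge\lambda$. The constants in Steps 1 and 2 do not depend on $N$.

Let $\lambda\le h\le r$. By (5.1), (5.3) and (5.5), $|v(\pm h)|^3\le ChB(h)$. Differentiating (5.4) then gives $-(B^{2/3})'\le Ch^{\beta-5/3}$. In case (a) this implies $B\le C$. So (5.6) holds for these $h$ in both cases.

By (5.1) and (5.3) again,
$$Cv(h)^3\ge w(h/2)-w(0)-C\delta(h)^3,\qquad C|v(-h)|^3\ge w(-h/2)-w(-h)-C\delta(h)^3 .$$
For $N$ large, (5.6) now yields $|v(\pm h)|^3\asymp hB(h)$. Hence $-(B^{2/3})'\asymp h^{\beta-5/3}$. Put
$$A(h)=1+\int_h^rt^{\beta-5/3}\,dt,\qquad\rho(h)=h^{1/3}A(h)^{1/2},\qquad\rho_0=\rho(\lambda).$$
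Integration gives
$$|v(\pm h)|\asymp\rho(h),\qquad hB(h)\asymp\rho(h)^3\qquad(\lambda\le h\le r).\tag{5.7}$$
In this range we also have $\rho(h)^2\ge ch^\beta$ and $\rho(h)\le\rho_0(h/\lambda)^{1/3}$. Moreover $\varepsilon\le\lambda\delta(\lambda)^2\le C\lambda\rho_0^2$.

### Step 2. A gradient bound

Let $\langle x\rangle=\min\{\max\{|x|,\lambda\},r\}$. We claim that
$$\varepsilon u'(x)\le C\rho_0^3\,(\lambda/\langle x\rangle)^{2/3}.\tag{5.8}$$
Since $u'(\pm\infty)=0$, the function $\langle x\rangle^{2/3}u'(x)$ has a maximum point $x_0$. It suffices to prove (5.8) there. If $|x_0|\le\lambda$, it follows from (5.3) and (5.5).

Otherwise put $h=\langle x_0\rangle$. Maximality gives $u''(x_0)\ge-u'(x_0)/h$. For $N$ large,
$$b(x_0)-\varepsilon/h\ge c\rho(h)^2-\delta(h)^2\ge\tfrac c2\rho(h)^2 .$$
So (2.2) gives $\rho(h)^2u'(x_0)\le C\,K*u'(x_0)$.

Split this convolution at $|y-x_0|=th$, where $t\le\frac12$. On the inner part, maximality gives $u'(y)\le2u'(x_0)$. The outer part is at most $C_tB(h)$. Thus
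$$\rho(h)^2u'(x_0)\le C(th)^\beta u'(x_0)+C_tB(h).$$
Since $h^\beta\le C\rho(h)^2$, the first term on the right can be absorbed for a small fixed $t$. Therefore $u'(x_0)\le C\rho(h)/h\le C\rho_0\lambda^{-1/3}h^{-2/3}$. This proves (5.8).

### Step 3. The dissipation

Now fix $N$. Summing (5.7) and (5.8) over dyadic intervals gives, for $1\le R\le r/\lambda$,
$$\varepsilon\int_{|x|\le\lambda}u'^2\le C\rho_0^4,\qquad\varepsilon\int_{|x|\ge R\lambda}u'^2\le C\rho_0^4R^{-1/3}.\tag{5.9}$$
By (5.2), $\mu\le C\rho_0^4$, so $\tau=o(\rho_0^2)$. Since $\rho_0\asymp\delta(\lambda)$, we get $\varepsilon\asymp\lambda\rho_0^2$. Cauchy–Schwarz on $[-\lambda,\lambda]$ then gives $\varepsilon\int u'^2\ge c\rho_0^4$. Thus
$$\mu\asymp\lambda^{4/3}A(\lambda)^2,\qquad\varepsilon\asymp\lambda^{5/3}A(\lambda).$$
We have $A(\lambda)\asymp\lambda^{\beta-2/3}$ for $\beta<\frac23$, and $A(\lambda)\asymp|\log\lambda|$ for $\beta=\frac23$. This proves (b).

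### Step 4. The constant in (a)

Here $A\asymp1$, and (5.8) gives $u'\le C(1+|x|^{-2/3})$. Since also $\int u'=1$, $u'$ is bounded in $L^s(\mathbb R)$ for $1\le s<\frac32$. As $\beta>\frac23$, $K$ lies in the dual space for some such $s>1$. Hence the functions $w'=K*u'$ are bounded and equicontinuous. They converge locally uniformly to $w_0'$, and $\sigma=w_0'(0)\ge c$.

Put
$$\rho_1=(\sigma\varepsilon/\gamma^2)^{1/5}\asymp\rho_0,\qquad\lambda_1=\gamma\rho_1^3/\sigma\asymp\lambda,\qquad Y_n(\xi)=v(\lambda_1\xi)/\rho_1 .$$
Then $Y_n(0)=0$, and $Y_n'$ is bounded by (5.8). By (1.1), locally uniformly,
$$Y_n'=Y_n'(0)+\xi-Y_n^3+o(1).$$
So each subsequential limit in $C^1_{\rm loc}$ is a translate of a solution of $Y'=\xi-Y^3$ on $\mathbb R$. There is only one such solution: a positive difference $Z$ of two of them would satisfy $Z'\le-Z^3/4$ and blow up in backward time.

By (5.9), $\int Y_n'^2\to I<\infty$. So (5.2) gives $\mu\sim\gamma\rho_1^4I$, which is (a). ∎

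## 6. Proof of Theorem 4

Take any sequence $t=t_n\downarrow0$, and normalize $u(0)=(p+q)/2$. Define $\theta=\lambda^\beta=\varepsilon^2/\lambda^2$, so that $\varepsilon=\theta^{1/2+1/\beta}$. It suffices to find a subsequence along which $t/\theta$ has a limit in $(0,\infty)$.

**The limit front.** For all $x$ and $h\le1$ we have $w(x+h)-w(x)\le Ch^\beta$. So Lemma 7(i) gives $0\le e\le C\theta$ on $\mathbb R$. By (2.1), $\int e\,dx\le\varepsilon=o(\theta)$.

Apply Lemma 7(iii) with $h=c\varepsilon/\sqrt\Delta$. As in the proof of Theorem 1(a), it gives $\Delta\ge cK([-h/2,0])\ge c\min\{h,1\}^\beta$. Since also $\Delta=e(0)\le C\theta$,
$$\Delta=w(0)-M_n\asymp\theta.\tag{6.1}$$

Along a subsequence $u_n\to U$ a.e., and $w_0:=K*U=g_*(U)=\bar g_*(U)$ a.e. By Lemma 7(ii) and the continuity of $w_0$, $U$ jumps from $p$ to $q$ at $0$ and is continuous elsewhere. Its limits at $\pm\infty$ are fixed points of $g_*$. Since $p<a<q$, they are $0$ and $1$. Hence $w\to w_0$ uniformly.

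From $M-w_0(-h)\ge JK([-h,0])$ we get
$$b_0(x)=g_*'(U(x))\ge c\min\{1,|x|^{\beta/2}\}.$$
Let $s=3/(2\beta)$, with conjugate exponent $s'$. Then $1/b_0\in L^s+L^\infty$ and $K\in L^1\cap L^{s'}$. So the family $\{K*z:|z|\le1/b_0\}$ is bounded and equicontinuous.

Since $g_*'(0),g_*'(1)>1$, we can fix $R$ and $b_1>1$ such that, for $|x|\ge R$ and large $n$, $g_*'\ge b_1$ on the interval between $U(x)$ and $u(x)$.

**A maximum principle.** Put $P\psi=K*(\psi/b_0)$. We claim that any bounded $\psi$ with $\psi\le P\psi$ is nonpositive.

We have $w_0'=JK+Pw_0'$. Iterating gives $w_0'\ge JL^{-j}K^{*(j+1)}$, which is at least $c$ on $[-R,R]$ for a large fixed $j$. So there is a least $\kappa\ge0$ such that $y=\kappa w_0'-\psi\ge0$ a.e. on $[-R,R]$. This function satisfies $y\ge\kappa JK+Py$.

The negative part $y_-$ is bounded and vanishes on $[-R,R]$. Hence $\|y_-\|_\infty\le\|y_-\|_\infty/b_1$, and so $y\ge0$. If $\kappa>0$, iteration gives $y\ge c$ on $[-R,R]$. As $\psi$ is bounded, $\kappa$ could then be lowered. Thus $\kappa=0$ and $\psi\le0$.

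**Linearization.** Let $\tilde u=\min\{u,p_n\}$ for $x<0$ and $\tilde u=\max\{u,q_n\}$ for $x>0$. Then $g_t(\tilde u)=G$. By Lemma 7(ii), $|u-\tilde u|\le C\min\{1,\varepsilon/|x|\}$. Hence $\|K*(u-\tilde u)\|_\infty=O(\varepsilon^{\beta'})$ for every $\beta'<\beta$. This is $o(\theta)$ when $\beta'>2\beta/(2+\beta)$.

Put $\zeta=w-w_0$, $z=\tilde u-U$ and $N=\|\zeta\|_\infty+t+\theta$. Uniformly in $x$,
$$\zeta=K*z+o(N),\qquad g_*(\tilde u)-g_*(U)=\zeta-e+t\,m(\tilde u)+O(t^2).\tag{6.2}$$
We have $|p_n-p|+|q_n-q|=O(t)$. So the second relation and (3.2) give $|z|\le CN/b_0$.

Pass to a subsequence along which $\zeta/N\to\psi$ locally uniformly, $e/N\to0$ a.e., $t/N\to\hat t$ and $\theta/N\to\hat\theta$. Then $z/N\to(\psi+\hat t\,m(U))/b_0$ a.e. Dominated convergence gives
$$\psi=P\psi+\hat t\,P(m(U)).$$
By the maximum principle, $\psi\ge0$, and $\psi=0$ if $\hat t=0$. Since $M-M_n=t\,m(p)+o(t)$, (6.1) yields
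$$c\,\hat\theta\le\psi(0)+\hat t\,m(p)\le C\hat\theta.\tag{6.3}$$

Suppose $\hat t=0$. Then $\psi=0$ and $\hat\theta=0$, so $\|\zeta\|_\infty/N\to1$. But $z/N\to0$ in $L^s(-R,R)$, and (6.2) gives $|z|/N\le(1+o(1))/b_1$ for $|x|\ge R$. The first relation in (6.2) then gives $\limsup\|\zeta\|_\infty/N\le1/b_1<1$, a contradiction.

So $\hat t>0$, and $\hat\theta>0$ by (6.3). Hence $t/\theta$ has a limit in $(0,\infty)$. ∎
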